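# Optimal-Rate Join Sampling under Cyclic Degree and ℓp-Norm Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to sample uniformly from the result of a join, and how to estimate its size $\mathrm{OUT}$, when the input obeys given degree constraints. The benchmark is expected time $O(B/\mathrm{OUT})$ per sample, where $B$ is the polymatroid bound of the constraints. Wang and Tao (ICDT 2024) achieved this for acyclic constraints and raised the cyclic case.

We achieve it, after linear-time preprocessing, whenever each constraint conditions on at most one attribute that lies on a cycle through it. This class contains all acyclic constraints and all simple constraints, however cyclic. It also allows bounds on arbitrary $\ell_p$-norms of degree sequences. For the same class we list the join in time $O(\mathrm{IN}+B)$ and linear space, where $\mathrm{IN}$ is the input size.

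We also show that "one" cannot be replaced by "two" for structures that index each relation separately. For a fixed query with functional dependencies, every such structure needs $\Omega(\mathrm{IN}^{1/4})$ probes per sample even when $\mathrm{OUT}\ge B/5$. This lower bound is unconditional.

## 1 Introduction

We consider the problem of drawing a uniformly random tuple from a join without computing the join. If the available statistics allow at most $B$ result tuples and there are actually $\mathrm{OUT}$, one hopes to find a tuple after about $B/\mathrm{OUT}$ constant-time attempts.

There are two main reasons to want such a sampler. First, it gives a $(1\pm\epsilon)$-estimate of the join size, which a query optimizer needs in order to choose a plan. Second, copies of a pattern in a graph are the results of a join, so the problem includes subgraph sampling and counting.

The running time depends on which statistics the sampler can exploit. Relation sizes give the AGM bound [AGM13]. Keys, maximum degrees and $\ell_p$-norms of degree sequences give the *polymatroid bound* [ANS17, ANOS24], which can be polynomially smaller. Joins can be *listed* within the polymatroid bound, up to a logarithmic factor, under arbitrary constraints [ANS25]. The general results on *sampling*, however, require acyclic constraints [WT24, CIS25]. This is a severe restriction, since bounding the degrees on both sides of a single binary relation already creates a cycle.

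Wang and Tao [WT24] ask what can be done for cyclic constraints. They note that one can discard constraints until the rest are acyclic, but that this may greatly increase the bound. For example, consider
$$R(a,x)\bowtie W(x,y)\bowtie S(y,b)\bowtie T(b,a),$$
where each relation has at most $N$ tuples and $W$ has degree at most $D$ on both sides. Shearer's inequality $2h(abxy)\le h(axy)+h(bxy)+h(ab)$ gives $B\le N^{3/2}D$. If either degree constraint is dropped, the bound becomes $N^2$.

### 1.1 Our Contribution

A constraint $(Y\mid X)$ limits how many $Y$-values accompany an $X$-value. Draw arcs from $X$ to $Y$ for every constraint. The *feedback* of a constraint is the number of attributes of $X$ that are reachable from $Y$, and $\kappa$ denotes the largest feedback. Acyclic constraints are those with $\kappa=0$. *Simple* constraints, those with $|X|\le1$, always have $\kappa\le1$.

For $\kappa\le1$, after $O(\mathrm{IN})$ expected preprocessing time, we obtain:

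- exactly uniform samples in expected time $O(B/\max\{1,\mathrm{OUT}\})$;
- a $(1\pm\epsilon)$-estimate of $\mathrm{OUT}$ in expected time $O(\min\{B,\,B/(\epsilon^2\mathrm{OUT})\})$;
- the entire join in time $O(B)$ and space $O(\mathrm{IN})$.

In this class $B$ is, up to a constant factor, the largest possible output size. The listing algorithm is therefore worst-case optimal, with no logarithmic overhead. For $\kappa=2$ we prove a polynomial lower bound. Table 1 summarizes the results on sampling.

| constraints | earlier work | this paper |
|---|---|---|
| acyclic degree constraints | $O(B/\mathrm{OUT})$ [WT24] | $O(B/\mathrm{OUT})$ |
| degree constraints with $\kappa=1$ | $O(B'/\mathrm{OUT})$ [WT24] | $O(B/\mathrm{OUT})$ |
| $\ell_p$-norm constraints with $\kappa\le1$ | none known to us | $O(B/\mathrm{OUT})$ |
| degree constraints with $\kappa=2$ | $O(B'/\mathrm{OUT})$ [WT24] | $\Omega(\mathrm{IN}^{1/4})$ even if $B/\mathrm{OUT}\le5$ (separate indexes) |

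*Table 1: Expected time per sample. $B'$ is the polymatroid bound of the best acyclic relaxation of the constraints.*

The lower bound allows each relation an arbitrary index of unlimited size. This covers our structure and that of [WT24], so in this model the threshold on $\kappa$ is exact. The bound does not cover preprocessing that combines different relations. Whether such preprocessing can give time $O(B/\mathrm{OUT})$ for every query with $\kappa\ge2$ remains open.

### 1.2 Our Approaches

Our starting point is the star-counting algorithm of Aliakbarpour, Biswas, Gouleakis, Peebles, Rubinfeld and Yodpinyanee [ABG+16]. It picks a vertex with probability proportional to its degree and reweights by the inverse of that probability. Degree-proportional sampling keeps the variance of this unbiased estimator small, even when a few vertices carry most of the stars.

We apply such weighted draws to every constraint and chain them into *plans*, each of which generates a candidate tuple. A fixed plan need not be good for all result tuples. Our main lemma says that every result tuple has its own plan that generates it with probability at least $1/B$. There are only constantly many plans, so choosing one at random suffices.

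To prove the lemma, we treat the negative log-probabilities of a fixed tuple as costs on hyperarcs. We then run a two-phase primal–dual procedure modeled on the one for minimum-cost arborescences. The primal solution is a plan. The dual solution is a polymatroid that satisfies all the constraints and pays for the plan. Usually a hyperarc with several heads makes such a procedure pay repeatedly for one dual variable. We avoid this because a plan can *condition* on the heads it has already drawn.

For the lower bound we hide a shift between two random functions. A third table inverts the first function, but only for someone who knows the shift. This table makes the polymatroid bound tight while giving no help in finding a first result tuple.

### 1.3 Related Work

Extending the edge-sampling approach of [ABG+16], Assadi, Kapralov and Khanna [AKK19] count arbitrary subgraphs in time about $\mathrm{AGM}/\mathrm{OUT}$. Samplers with this running time were given for subgraphs in [FGP20], for binary and some other joins in [CY20], and for all joins in [DLT23, KHFH23]. Wang and Tao [WT24] handle acyclic degree constraints. They also handle one cyclic family, subgraph queries with a common out-degree bound, by showing that an acyclic subset of the constraints loses nothing there. Capelli, Irwin and Salvati [CIS25] simplify the acyclic case.

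For listing, Ngo [Ngo18] achieves $O(\mathrm{IN}+B)$ under acyclic degree constraints. Jayaraman, Ropell and Rudra [JRR21] treat $\ell_p$-constraints on binary relations under a girth condition. The general $\ell_p$-norm bound is due to Abo Khamis, Nakos, Olteanu and Suciu [ANOS24], who prove that it is tight for simple constraints. Im, Moseley, Ngo and Pruhs [IMNP25] express the bound for simple degree constraints through cuts and flows.

The closest listing algorithm is PANDAExpress [ANS25], which takes time $O((\mathrm{IN}+B)\log\mathrm{IN})$ under arbitrary constraints. It also attaches probability measures to the constraints, including $\ell_p$-constraints, and discards tuples of small measure. Its measures live on materialized intermediate results. Our main lemma shows that for $\kappa\le1$, conditional distributions within single input relations suffice, and this is what permits sampling.

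We borrow several techniques. The two-phase procedure descends from [Edm67, Ful74, Fra79]. Reweighting by a mixture of proposal distributions is multiple importance sampling [VG95]. The lower bound adapts the dense-rectangle method from query-to-communication lifting [GLM+16, GPW17], and its hard instance resembles a claw-free trapdoor pair [GMR88].

## 2 Preliminaries

### 2.1 Join Specification

A query consists of relations over subsets of an attribute set $V$, and every attribute occurs in some relation. We write $t_A$ for the restriction of a tuple $t$ to $A$. The join $J$ is the set of tuples over $V$ whose restriction to each relation's attributes belongs to that relation. Let $\mathrm{OUT}=|J|$, and let $\mathrm{IN}$ be the total number of input tuples. We assume that no relation is empty. Logarithms have base 2.

### 2.2 Constraints

A *constraint* is a tuple $(X,Y,p,L)$, where $X$ and $Y\neq\emptyset$ are disjoint sets of attributes of a designated relation, its *guard*, $p\in(0,\infty]$ and $L\ge1$. For each $X$-tuple $x$ occurring in the guard, let $d(x)$ be the number of distinct $Y$-tuples occurring with it. The constraint requires $\|d\|_p\le L$.

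The case $X=\emptyset$ is a cardinality constraint, and $p=\infty$ is a degree constraint. A degree constraint with $L=1$ is a functional dependency $X\to Y$. As usual, the constraint set $\Sigma$ includes a cardinality constraint on each whole relation. The query and the parameters $X,Y,p$ are fixed, while the values $L$ are part of the input.

A *polymatroid* is a monotone submodular function $h:2^V\to\mathbb R_{\ge0}$ with $h(\emptyset)=0$. Write $h(Y\mid X)=h(X\cup Y)-h(X)$. The *polymatroid bound* $B$ is the maximum of $2^{h(V)}$ over polymatroids satisfying
$$\tfrac1p\,h(X)+h(Y\mid X)\le\log L\qquad\text{for all }(X,Y,p,L)\in\Sigma. \tag{1}$$
It is computed by a linear program of constant size.

The *dependency graph* on $V$ has an arc $x\to y$ whenever $x\in X$ and $y\in Y$ for some constraint. We let $\kappa$ be the maximum, over constraints, of the number of attributes of $X$ reachable from $Y$ in this graph.

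### 2.3 Query Access

A *sampling operation* returns a uniform element of $J$, independent of earlier operations, or correctly reports that $J$ is empty. Our algorithms run on a RAM with unit-cost real arithmetic (including powers, logarithms and rounding) and random numbers.

A structure is *separately indexed* if it has one array of $O(\log\mathrm{IN})$-bit cells for each relation. The array may be any function of that relation, of $\Sigma$, and of a shared random string. An operation is charged only for the cells it reads, which we call *probes*. This model can implement degree, neighbor and random edge queries, and their analogues for higher arities.

## 3 Upper Bounds for Feedback at Most One

### 3.1 Unbiased Estimator Subroutine

A *kernel* $e$ has a *tail* $X_e$, a *head* $Y_e$, and distributions $\mu_e(\cdot\mid x)$ on $Y_e$-tuples, indexed by $X_e$-tuples $x$. Each constraint $(X,Y,p,L)$ supplies up to two kernels.

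- The *neighbor kernel* has tail $X$ and head $Y$. Given $x$, it is uniform on the $d(x)$ tuples that accompany $x$ in the guard.
- The *center kernel* exists when $X\ne\emptyset$ and $p<\infty$. It has empty tail and head $X$, and picks $x$ with probability $d(x)^p/\|d\|_p^p$.

For $p=1$ the center kernel is the weighted vertex sampling of [ABG+16].

A *move* is a pair $(e,A)$ with $\emptyset\ne A\subseteq Y_e$. It *enters* a set $S\subseteq V$ if $X_e\cap S=\emptyset$ and $A\cap S\ne\emptyset$. A *plan* is a sequence of moves $(e_1,A_1),\dots,(e_k,A_k)$ such that, with $U_i=A_1\cup\dots\cup A_i$, the $i$-th move enters $V\setminus U_{i-1}$ and $U_k=V$. Thus each move has its tail already assigned and assigns something new. Since $k\le|V|$, the number $K$ of plans is a constant.

To *run* a plan, at step $i$ we draw values for $A_i\setminus U_{i-1}$ from $\mu_{e_i}$. The draw is conditioned on the current values of the tail and of $A_i\cap U_{i-1}$. If those values do not occur together in the guard, the run fails.

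Let $q_P(t)$ be the probability that plan $P$ generates $t$. Writing $\mu_e(t_A\mid x)$ for a marginal probability, we have for $t\in J$
$$q_P(t)=\prod_{i=1}^k\frac{\mu_{e_i}(t_{A_i}\mid t_{X_{e_i}})}{\mu_{e_i}(t_{A_i\cap U_{i-1}}\mid t_{X_{e_i}})}. \tag{2}$$

**Algorithm 1:** Trial

1. Run a uniformly random plan. Reject if the run fails or its result $t$ is not in $J$.
2. Compute $q(t)=\frac1K\sum_P q_P(t)$.
3. Accept $t$ with probability $1/(KB\,q(t))$, and reject otherwise.

The following lemma shows that the probability in step 3 is at most 1.

**Lemma 3.1.** *If $\kappa\le1$, then for every $t\in J$ there is a plan $P$ with $q_P(t)\ge1/B$.*

The proof is in Appendix B. The quantity $1/q(t)$, taken to be 0 when step 1 rejects, is an unbiased estimator of $\mathrm{OUT}$. By the lemma it is at most $KB$, so its variance is at most $KB\cdot\mathrm{OUT}$. Step 3 turns the estimator into a sampler: **a trial accepts each $t\in J$ with probability exactly $1/(KB)$.**

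### 3.2 Indexes and Listing

For a neighbor kernel, give weight 1 to each tuple in the projection of the guard on $X\cup Y$. For a center kernel, give weight $d(x)^p$ to each $x$. For every kernel $e$ and all $Z\subsetneq A\subseteq Y_e$, sum these weights onto the attributes $X_e\cup A$ and group the resulting entries by their values on $X_e\cup Z$.

Each group stores its total weight, an alias table for constant-time weighted sampling [Vos91], and its entries in non-increasing order of $\lfloor\log(\text{weight})\rfloor$. The weights lie between 1 and $\mathrm{IN}^{O(1)}$, so one counting sort orders all groups. We store the groups, entries and relations in static hash tables [FKS84].

This takes $O(\mathrm{IN})$ space and expected time. Afterwards each draw, each factor of (2) and each membership test takes constant time, and so does a trial. Every table depends on a single relation. For degree constraints the weights are integers, and the structure is separately indexed.

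**Theorem 3.2.** *If $\kappa\le1$, these indexes allow $J$ to be listed without repetition in time $O(B)$ and constant additional space.*

**Proof.** Fix a plan $P$. Its possible runs form a tree whose nodes at depth $i$ are assignments to $U_i$. Each node has a probability of being reached. Search the tree depth-first, expanding only nodes of probability at least $1/B$.

The children of a node are the entries of one group. Scan them in stored order and stop at the first child of probability below $1/(2B)$. Every later child has less than twice its weight, and hence probability below $1/B$. So the search reaches every $t$ with $q_P(t)\ge1/B$.

Nodes at the same depth are disjoint events, so at most $2B$ of them have probability at least $1/(2B)$. Each expanded node causes at most one further child to be scanned. The search therefore takes time $O(B)$.

Do this for all plans in a fixed order. Output a tuple $t$ found under $P$ if $t\in J$ and $P$ is the first plan with $q_P(t)\ge1/B$. By Lemma 3.1, each tuple of $J$ is output exactly once. ∎

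### 3.3 Full Algorithm

We use $r=1$ for sampling and $r=\lceil12/\epsilon^2\rceil$ for estimation, where $0<\epsilon\le1$.

**Algorithm 2:** Sample or Estimate

1. Perform trials until $r$ have accepted or $\lceil B\rceil$ have been made.
2. If the $r$-th acceptance occurred at trial $T$, return the accepted tuple (sampling) or $KBr/T$ (estimation).
3. Otherwise list $J$. Return a uniform element by reservoir sampling, or "empty" (sampling), or return $|J|$ (estimation).

**Theorem 3.3.** *Let $\kappa\le1$. After $O(\mathrm{IN})$ expected preprocessing time, Algorithm 2 performs a sampling operation in expected time $O(B/\max\{1,\mathrm{OUT}\})$. It also returns a value in $(1\pm\epsilon)\mathrm{OUT}$ with probability at least $2/3$, in expected time $O(\min\{B,\,B/(\epsilon^2\mathrm{OUT})\})$.*

**Proof.** If $\mathrm{OUT}=0$, the algorithm reaches step 3 and answers correctly in time $O(B)$. Otherwise a trial accepts with probability $\theta=\mathrm{OUT}/(KB)$, and an accepted tuple is uniform in $J$. Both branches thus give a uniform sample.

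Let $T$ be the number of trials needed for $r$ acceptances if there were no limit. Then $\mathbb E[T]=r/\theta$ and $\mathrm{Var}[T]\le r/\theta^2$. By Theorem 3.2 the running time is $O(\min\{T,B\})$, which gives both time bounds.

By Chebyshev's inequality, $T$ lies in $(1\pm\epsilon/2)\,r/\theta$ except with probability $4/(\epsilon^2r)\le1/3$. In that event step 2 returns a value in $(1\pm\epsilon)\mathrm{OUT}$. Step 3 is always exact. ∎

### 3.4 Comparing $B$ to the Worst-Case Output Size

The next proposition, also proved in Appendix B, shows that no asymptotically smaller bound follows from $\Sigma$. It was known for simple constraints [ANOS24] and for acyclic degree constraints [Ngo18].

**Proposition 3.4.** *If $\kappa\le1$, some instance satisfying $\Sigma$ has $\mathrm{OUT}\ge2^{-2^{|V|}}B$.*

## 4 Lower Bounds for Feedback Two

**Theorem 4.1.** *There is a fixed query with relations of arity at most 3 for which the following holds. For every sufficiently large prime $M$ and $N=M^2$, there is a set $\Sigma$ of cardinality constraints and functional dependencies with $|X|\le2$ (so $\kappa\le2$), which forces $\mathrm{IN}=O(N)$ and has $B\le N$.*

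*Every separately indexed structure for sampling, or for estimating $\mathrm{OUT}$ within a factor $1\pm\frac12$ with probability $2/3$, makes $\Omega(N^{1/4})$ expected probes on some instance satisfying $\Sigma$ with $\mathrm{OUT}\ge N/5$.*

On these instances a running time of $O(B/\mathrm{OUT})$ would be constant.

### 4.1 Overview of the Lower Bound Proof

Let $\mathbb F$ be the field with $M$ elements. Take tables $F,G:\mathbb F\to\mathbb F$ and $E:\mathbb F^2\to\mathbb F$. The query expresses the system
$$
\begin{aligned}
v&=u+s, & w&=F(u)=G(v), & u&=E(s,w),\\
v'&=u'+s, & w'&=F(u')=G(v'), & u'&=E(s,w'), \qquad u\ne u'.
\end{aligned}\tag{3}
$$
The functional dependencies in (3) give $B\le M^2$.

For random tables there is usually no solution. Suppose instead that $G$ is $F$ shifted by a secret $s^*$, and that $E(s^*,\cdot)$ inverts $F$. Then there are $\Omega(M^2)$ solutions. Nevertheless, any set of $o(\sqrt M)$ table entries looks random.

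An index could invert a table that it sees in full. We therefore store each entry as the inner product of two vectors kept in different relations. A structure that makes few probes then yields a short two-party communication protocol, and we show that such a protocol effectively learns only a few entries. Appendix C gives the proof.

## A Useful Inequalities

Besides the inequalities of Markov and Chebyshev, we use two standard facts.

**Theorem A.1 (McDiarmid).** *Let $f$ be a function of $m$ independent variables that changes by at most 1 when one variable changes. Then $\Pr[f\le\mathbb E f-a]\le e^{-2a^2/m}$ for $a>0$.*

**Theorem A.2 (Lindsey).** *Let $a,b$ be independent random vectors in $\mathbb F^k$, each taking any given value with probability at most $\delta$. Let $\omega=e^{2\pi i/M}$. Then $|\mathbb E\,\omega^{\langle a,b\rangle}|\le\delta M^{k/2}$.*

The second holds because the matrix $(\omega^{\langle a,b\rangle})$ has operator norm $M^{k/2}$, while both probability vectors have Euclidean norm at most $\sqrt\delta$.

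## B Proofs of Lemma 3.1 and Proposition 3.4

Given weights $y_S\ge0$ on the nonempty sets $S\subseteq V$, the *coverage function* $h(W)=\sum_{S:\,S\cap W\ne\emptyset}y_S$ is a polymatroid. It satisfies
$$h(V)=\sum_S y_S,\qquad h(A\mid X_e)=\sum_{S\text{ entered by }(e,A)}y_S. \tag{4}$$

**Lemma B.1.** *Let $\kappa\le1$. Assign any cost $\ell_e(A)\ge0$ to each move $(e,A)$, and put $\ell_e(\emptyset)=0$. Then there are a coverage function $h$ and a plan $(e_i,A_i)_i$ such that*

*(a) $h(A\mid X_e)\le\ell_e(A)$ for every move $(e,A)$;*

*(b) $\sum_i\big(\ell_{e_i}(A_i)-\ell_{e_i}(A_i\cap U_{i-1})\big)\le h(V)$.*

**Proof.** Order the strongly connected components of the dependency graph topologically, so that no arc leads to an earlier component. We first note two facts about a move $(e,A)$ for which $A$ meets a component $C$.

- **(F1)** The tail $X_e$ lies in $C$ and earlier components. Hence, if $U$ contains all components before $C$ and the move enters $C\setminus U$, then it enters $V\setminus U$.
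- **(F2)** The tail has at most one attribute in $C$.

Fact (F1) holds because every tail attribute has an arc to every attribute of $A$. Fact (F2) holds because all of $C$ is reachable from $A$ and $\kappa\le1$.

*Phase 1: constructing $h$.* Start with $y=0$ and no selected moves. Call a set *open* if it is a nonempty subset of one component and no selected move enters it. For $j=1,2,\dots$, while an open set exists, do the following.

1. Let $S_j$ be an inclusion-minimal open set in the earliest component that has one.
2. Raise $y_{S_j}$, possibly by zero, until (a) holds with equality for some move $g_j$ entering $S_j$.
3. Select $g_j$.

Some move enters $S_j$, since every attribute is in the head of a cardinality constraint. Step 2 is thus well defined and preserves (a). No set is chosen twice, so the phase ends. It has three properties.

- **(P1)** The move $g_j$ enters no $S_k$ with $k>j$. In particular, (a) is still an equality for $g_j$ at the end.
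- **(P2)** Every nonempty proper subset of $S_j$ is entered by some $g_i$ with $i<j$. So is every nonempty subset of a component before that of $S_j$.
- **(P3)** Every nonempty subset of a component is entered by some selected move.

*Phase 2: constructing the plan.* Start with $U=\emptyset$. While $U\ne V$, take the **smallest** $j$ such that $g_j=(e,A)$ enters $V\setminus U$. Append this move to the plan and add $A$ to $U$. Such a $j$ exists: apply (P3) and (F1) to $C\setminus U$, where $C$ is the first component not contained in $U$.

*Claim. When $g_j$ is chosen, each $S_k$ with $k\le j$ is either contained in $U$ or disjoint from $U$.*

Let $C$ be the component of $S_k$. We first show that $U$ contains all components before $C$. Otherwise let $C'$ be the first component not contained in $U$. By (P2), some $g_i$ with $i<k$ enters $C'\setminus U$. By (F1) it enters $V\setminus U$, contradicting the minimality of $j$.

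Now suppose that $S_k$ meets both $U$ and its complement. By (P2), some $g_i$ with $i<k$ enters $S_k\setminus U$. By (P1) it does not enter $S_k$, so its tail contains an attribute of $S_k\cap U$. By (F2) this is its only tail attribute in $C$. The other tail attributes lie in earlier components, and hence in $U$. So $g_i$ enters $V\setminus U$, again contradicting the minimality of $j$. This proves the claim.

*Charging.* Consider the step that appends $g_j=(e,A)$, and let $Z=A\cap U$. We have equality in (a) for $(e,A)$, and $\ell_e(Z)\ge h(Z\mid X_e)$. By (4),
$$\ell_e(A)-\ell_e(Z)\le h(A\mid X_e)-h(Z\mid X_e)=\sum_{k:\ g_j\text{ enters }S_k,\ S_k\cap Z=\emptyset}y_{S_k}.$$
A set $S_k$ in this sum has $k\le j$ by (P1). It meets $A\setminus U$, so by the claim it is disjoint from $U$. Thus the present step is the first to assign an attribute of $S_k$. Each $y_{S_k}$ is therefore charged at most once over the whole plan, which proves (b). ∎

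**Proof of Lemma 3.1.** Fix $t\in J$ and set $\ell_e(A)=-\log\mu_e(t_A\mid t_{X_e})$. These costs are finite because the restrictions of $t$ occur in all guards. Let $h$ and $P$ be given by Lemma B.1. By (2) and (b), $-\log q_P(t)\le h(V)$. It remains to verify that $h$ satisfies (1), for then $h(V)\le\log B$.

Take a constraint $(X,Y,p,L)$ and let $x=t_X$. Applying (a) to its neighbor kernel gives $h(Y\mid X)\le\log d(x)$. If $X=\emptyset$ or $p=\infty$, this is at most $\log L$ and (1) follows. Otherwise we apply (a) to its center kernel as well, and obtain
$$\tfrac1p h(X)+h(Y\mid X)\le\tfrac1p\log\frac{\|d\|_p^p}{d(x)^p}+\log d(x)=\log\|d\|_p\le\log L.\qquad∎$$

**Proof of Proposition 3.4.** Let $h^*$ attain the polymatroid bound, and apply Lemma B.1 with $\ell_e(A)=h^*(A\mid X_e)$. By (a), the resulting coverage function $h$ satisfies (1). By submodularity, the $i$-th term in (b) is at least $h^*(U_i)-h^*(U_{i-1})$. Hence $\sum_Sy_S=h(V)\ge\log B$.

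We now use the construction of [ANOS24]. For each vector $(\xi_S)_S$ with $\xi_S\in\{1,\dots,\lfloor2^{y_S}\rfloor\}$, form the tuple in which attribute $v$ has value $(\xi_S)_{S\ni v}$. Let the relations be the projections of this set of tuples.

For a constraint $(X,Y,p,L)$ there are at most $2^{h(X)}$ values of $x$, each of degree at most $2^{h(Y\mid X)}$. So (1) implies that the constraint holds. The join has at least $\prod_S\lfloor2^{y_S}\rfloor\ge2^{-2^{|V|}}B$ tuples. ∎

## C Proof of the Lower Bound

### C.1 Representation of the Tables

The tables $F,G,E$ have $n=M^2+2M$ entries in total, which we list as $z\in\mathbb F^n$. Let $\Lambda=\mathbb F^{16}$. An instance is specified by $\alpha,\beta\in\Lambda^n$ and represents the entries $z_i=\langle\alpha_i,\beta_i\rangle$.

The system (3) has six table lookups, each with a key of one or two attributes. For each lookup we introduce new attributes $a_1,\dots,a_{16},b_1,\dots,b_{16}$ and the following relations.

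- For each $j$, a relation on the key and $a_j$ lists the $j$-th coordinate of $\alpha$ at every entry of the table. The key functionally determines $a_j$.
- Likewise, for each $j$, a relation on the key and $b_j$ lists the $j$-th coordinate of $\beta$.
- Copies of the multiplication and addition tables of $\mathbb F$ compute $\sum_ja_jb_j$, using further new attributes. In each copy the two inputs determine the output. The final output attribute is the result of the lookup.

We add the binary relation $u\ne u'$. We also add a ternary relation for $v=u+s$, with dependencies $us\to v$ and $uv\to s$, and the same for $v'=u'+s$.

The set $\Sigma$ consists of these dependencies and the sizes of the relations. The sizes are at most $M^2$ and do not depend on $(\alpha,\beta)$, so every instance satisfies $\Sigma$. The seven attributes of (3) determine all the others. Hence $\mathrm{OUT}$ is the number of solutions of (3).

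**Lemma C.1.** $B\le M^2$.

**Proof.** Let $h$ satisfy (1). Each of $u,v,u',v'$ occurs in a relation of size $M$, so each has $h$-value at most $\log M$. Both $u$ and $v$ determine $w$, so submodularity gives
$$2\log M\ge h(uw)+h(vw)\ge h(uvw)+h(w).$$
Symmetrically, $2\log M\ge h(u'v'w')+h(w')$.

The attributes $u,v,w'$ determine $s$, then $u'$, then $v'$, and then everything else. Hence $h(V)\le h(uvw)+h(w')$. Symmetrically, $h(V)\le h(u'v'w')+h(w)$. Adding these two inequalities gives $2h(V)\le4\log M$. ∎

### C.2 Main Lemma

Let $\mathcal D_0$ be the uniform distribution on pairs $(\alpha,\beta)$. The distribution $\mathcal D_1$ is generated as follows.

1. Choose $s^*$ and $F$ uniformly, and put $G(v)=F(v-s^*)$.
2. For each $w$ in the image of $F$, let $E(s^*,w)$ be the least preimage of $w$. Choose all other entries of $E$ independently and uniformly.
3. Choose $(\alpha,\beta)$ uniformly among the pairs that represent these tables.

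**Lemma C.2.** *Let $M$ be large. Suppose Alice holds $\alpha$, Bob holds $\beta$, and they run a public-coin protocol that exchanges at most $10^{-3}\sqrt M\log M$ bits. Then their probabilities of accepting under $\mathcal D_0$ and under $\mathcal D_1$ differ by at most $0.03$.*

### C.3 Auxiliary Claims

**Claim C.3.** *For all $I\subseteq[n]$ and $\zeta\in\mathbb F^I$, we have $\Pr_{\mathcal D_1}[z_I=\zeta]\ge(1-|I|^2/M)\,M^{-|I|}$.*

**Proof.** Call $s^*$ *bad* if $I$ contains entries $F(u)$ and $G(v)$ with $v-u=s^*$, or contains an entry $E(s^*,\cdot)$. At most $|I|^2$ values are bad. Given any other value of $s^*$, the entries in $I$ are independent and uniform. ∎

A set $\mathcal A\subseteq\Lambda^n$ is *dense off* $I$ if, for every nonempty $H\subseteq[n]\setminus I$, no value of $\alpha_H$ is shared by more than a fraction $M^{-12|H|}$ of $\mathcal A$. A rectangle $\mathcal A\times\mathcal B$ is *structured with fixed set* $I$ if $\alpha_I$ and $\beta_I$ are constant on it and both sides are dense off $I$. Put $\eta=(1+M^{-3})^n-1$, and note that $\eta=O(1/M)$.

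**Claim C.4.** *If $(\alpha,\beta)$ is uniform in a structured rectangle with fixed set $I$, then $z_{[n]\setminus I}$ takes each value with probability in $(1\pm\eta)M^{-(n-|I|)}$.*

**Proof.** Let $\xi\in\mathbb F^{[n]\setminus I}$ have support $H\ne\emptyset$. Apply Theorem A.2 to the vectors $(\xi_i\alpha_i)_{i\in H}$ and $\beta_H$. This gives
$$|\mathbb E\,\omega^{\sum_i\xi_iz_i}|\le M^{-12|H|}M^{8|H|}=M^{-4|H|}.$$
Fewer than $M^{|H|}$ vectors $\xi$ have support $H$, so these bounds sum to at most $\eta$ over all $\xi\ne0$. The claim follows by Fourier inversion. ∎

The whole space is structured with $I=\emptyset$. So under $\mathcal D_0$, the vector $z$ takes each value with probability in $(1\pm\eta)M^{-n}$.

**Claim C.5.** *Any partition of $\Lambda^n\times\Lambda^n$ into at most $2^c$ rectangles can be refined into structured rectangles so that the fixed set $I$ of the rectangle containing a uniform pair satisfies*
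$$\mathbb E|I|\le\frac{c+4}{4\log M-4}.$$

**Proof.** Let $\lambda=\log|\Lambda|=16\log M$. We maintain, for each rectangle $\mathcal A\times\mathcal B$, a set $I$ on which both $\alpha$ and $\beta$ are constant. Initially $I=\emptyset$. Define
$$\Delta=2\lambda(n-|I|)-\log(|\mathcal A|\,|\mathcal B|)\ge0.$$
Follow the rectangle that contains a uniform pair. The initial expectation of $\Delta$ is the entropy of the partition, which is at most $c$.

While one side, say $\mathcal A$, is not dense off $I$, we perform the following *round*. Let $\mathcal A_{\ge1}=\mathcal A$. If $\mathcal A_{\ge i}$ violates density on a set $H_i$, let $\mathcal A_i$ consist of its elements that have the violating value, and let $\mathcal A_{\ge i+1}$ be the rest. If $\mathcal A_{\ge i}$ is nonempty and dense, make it the last piece $\mathcal A_i$, with $H_i=\emptyset$. Finally, split each $\mathcal A_i\times\mathcal B$ according to the value of $\beta_{H_i}$, and add $H_i$ to $I$ in the resulting rectangles.

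Let $\delta_i=\log(|\mathcal A|/|\mathcal A_{\ge i}|)$. By construction, $\log(|\mathcal A|/|\mathcal A_i|)\le\frac34\lambda|H_i|+\delta_i$. Splitting $\mathcal B$ lowers $\log|\mathcal B|$ in expectation by the entropy of $\beta_{H_i}$, which is at most $\lambda|H_i|$. So, given the piece $i$, the expected change in $\Delta$ is at most
$$-2\lambda|H_i|+\tfrac34\lambda|H_i|+\delta_i+\lambda|H_i|=-\tfrac\lambda4|H_i|+\delta_i.$$
The average of $\delta_i$ over the pieces is
$$\sum_i\frac{|\mathcal A_i|}{|\mathcal A|}\,\delta_i\le\int_0^1\log(1/x)\,dx<2.$$

A round that leaves $I$ unchanged makes one side dense and does not alter the other. Two consecutive such rounds therefore end the process. So there are at most $2|I|+2$ rounds, where $I$ is the final fixed set. Summing the expected changes over all rounds gives
$$0\le c-\tfrac\lambda4\,\mathbb E|I|+2\,(2\,\mathbb E|I|+2),$$
which rearranges to the claim. ∎

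### C.4 Proof of Lemma C.2

By fixing the coins, we may assume that the protocol is deterministic. Its transcripts partition the inputs into at most $2^c$ rectangles, where $c\le10^{-3}\sqrt M\log M$. Refine this partition by Claim C.5. For large $M$ we have $\mathbb E|I|\le10^{-3}\sqrt M$. By Markov's inequality, the rectangles with $|I|>\sqrt M/10$ have total $\mathcal D_0$-probability at most $0.01$.

Let $\mathcal R$ be any other rectangle, and let $\zeta$ be the constant value of $z_I$ on it. For every $z$ with $z_I=\zeta$, Bayes' rule and Claim C.4 give
$$\mathcal D_0(\mathcal R\mid z)=\mathcal D_0(\mathcal R)\,\frac{\mathcal D_0(z\mid\mathcal R)}{\mathcal D_0(z)}\ge\frac{1-\eta}{1+\eta}\,M^{|I|}\,\mathcal D_0(\mathcal R).$$
The distributions $\mathcal D_0$ and $\mathcal D_1$ agree when conditioned on $z$. Hence, by Claim C.3,
$$\mathcal D_1(\mathcal R)\ge\Pr_{\mathcal D_1}[z_I=\zeta]\cdot\frac{1-\eta}{1+\eta}\,M^{|I|}\,\mathcal D_0(\mathcal R)\ge0.99\,(1-2\eta)\,\mathcal D_0(\mathcal R).$$
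The two distributions on rectangles thus have total variation distance at most $0.02+2\eta\le0.03$. The rectangle determines the protocol's answer, so the lemma follows. ∎

### C.5 Establishing the Lower Bound

**Proof of Theorem 4.1.** We first compare the output sizes under the two distributions.

Suppose the tables are uniform, and fix $u\ne u'$ and $s$. These values determine at most one solution of (3). The equations $G(u+s)=F(u)$ and $G(u'+s)=F(u')$ hold together with probability $M^{-2}$. The two equations on $E$ are contradictory if $F(u)=F(u')$, and otherwise hold together with probability $M^{-2}$. So the expected number of solutions is at most $M^3\cdot M^{-4}=1/M$. By Claim C.4, $\mathrm{OUT}=0$ with probability $1-o(1)$ under $\mathcal D_0$.

Under $\mathcal D_1$, let $\rho$ be the size of the image of $F$. Any two distinct least preimages $u,u'$ give a solution with $s=s^*$, so $\mathrm{OUT}\ge\rho(\rho-1)$. We have $\mathbb E\rho\ge(1-1/e)M$, and Theorem A.1 gives $\rho\ge M/2$ with probability $1-o(1)$. In that event $\mathrm{OUT}\ge N/5$.

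Now suppose a separately indexed structure makes at most $\tau$ expected probes on every instance with $\mathrm{OUT}\ge N/5$. Alice builds the indexes of the relations that depend on $\alpha$, and Bob builds those that depend on $\beta$. Both know the remaining relations. They simulate one operation using public coins. Each knows the address of every probe, and the owner of the cell announces its $O(\log M)$ bits.

They stop after $100\tau$ probes. They accept if the operation has by then returned a tuple or a positive estimate. By Markov's inequality, they accept with probability at least $2/3-0.01-o(1)$ under $\mathcal D_1$. Under $\mathcal D_0$ they accept with probability at most $1/3+o(1)$.

The protocol uses $O(\tau\log M)$ bits, so Lemma C.2 forces $\tau=\Omega(\sqrt M)=\Omega(N^{1/4})$. Together with Lemma C.1, this proves the theorem. ∎
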